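\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On the Cycles of Legendrian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prescribe a Legendrian knot for each cycle of a finite graph. We prove that a Legendrian embedding in $(\R^3,\xi_{std})$ with these cycles exists if and only if an ordinary diagram of the graph has the matching knot types, writhes and rotation numbers. We also prove that every finite graph has a Legendrian embedding in which all cycles attain their maximal Thurston-Bennequin number. For the $\theta$-graph and for $K_4$ we describe the realizable families of Legendrian knots by explicit numerical conditions.
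\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we ask which Legendrian knots can occur together as the cycles of a Legendrian graph in $(\R^3,\xi_{std})$. The first result of this kind is due to O'Donnol and Pavelescu \cite{OP1}. They proved that all cycles of a graph can be made unknots with $tb=-1$ exactly when the graph has no $K_4$ minor. Further obstructions have since been found for complete and complete bipartite graphs \cite{OP3}, for the Petersen and Heawood graphs \cite{IKNT}, and for other symmetric graphs \cite{CS}. They come from counting crossings, cusps or turns in a projection. On the side of existence, the invariants of $\theta$-graphs with unknotted cycles were determined in \cite{OP2}.

We show that, for every graph and all Legendrian knots, the only obstructions are those already present for ordinary diagrams. A \emph{family} for a graph $G$ assigns an oriented Legendrian knot $L_\gamma$ to each oriented cycle $\gamma$, with $L_{-\gamma}=-L_\gamma$. A Legendrian embedding $f$ of $G$ \emph{realizes} the family if $f(\gamma)$ is Legendrian isotopic to $L_\gamma$ for all $\gamma$. In Section~\ref{realization}, we prove the following:

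\begin{theorem}\label{main}
A family $(L_\gamma)$ for a finite graph $G$ is realized by a Legendrian embedding in $(\R^3,\xi_{std})$ if and only if $G$ has a diagram in which every cycle $\gamma$ has the oriented knot type of $L_\gamma$, writhe $tb(L_\gamma)$ and rotation number $rot(L_\gamma)$.
\end{theorem}

In particular, realizability depends only on the classical invariants of the $L_\gamma$, even when these do not determine the $L_\gamma$. The necessity of the condition follows from the Lagrangian projection, which is used in this way in \cite{IKNT}; the new part is its sufficiency. For a general graph the theorem leaves a problem in smooth spatial graph theory, which includes the recognition of intrinsically knotted graphs and which we do not address. One cannot also require the Legendrian graph to be ambient isotopic to the graph given by the diagram. Indeed, Mohnke \cite{M} showed that the Whitehead link has no representative whose components both have $tb=-1$.

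If $G$ has a $K_4$ minor, its cycles cannot all have a Thurston-Bennequin number which is both odd and maximal for the knot type \cite{OP1}. Tanaka \cite{T} showed that for $K_4$ maximality alone can be achieved. Lambert-Cole and O'Donnol \cite{LO} record as open the question of whether this holds for every graph. In Section~\ref{maxtb}, we answer it in a stronger form.

\begin{theorem}\label{maximal}
Every finite graph has a Legendrian embedding in which each cycle attains the maximal Thurston-Bennequin number of its knot type. This embedding can be chosen to have the same $tb$ and $rot$, cycle by cycle, as any given Legendrian embedding.
\end{theorem}

In Section~\ref{small}, we make Theorem~\ref{main} explicit for the $\theta$-graph and for $K_4$, with arbitrary knots as cycles. The relation in the next statement was found in \cite{OP3}. We show that there is no other.

\begin{theorem}\label{unknotted}
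Assign a negative integer to each cycle of $K_4$. These integers are the Thurston-Bennequin numbers of a Legendrian $K_4$ with unknotted cycles if and only if their sum over the $3$-cycles equals their sum over the $4$-cycles.
\end{theorem}

The main step is Theorem~\ref{destab}: if every cycle through an edge is a stabilization, then these cycles can all be destabilized at once, at the cost of changing the embedding. The idea of altering one cycle by a move which involves several of its edges comes from the smooth realization theorems \cite{K,Y,TY}, and our iterated moves resemble the claspers of \cite{H}. The device of recording a move by an attached Legendrian arc is taken from Legendrian ambient surgery \cite{DR} and from the handle graphs of \cite{SVW}.

\section{Background}\label{backg}

\subsection{Spatial Graphs}
Graphs are finite, and may have loops and multiple edges. A \emph{diagram} $D$ of $G$ is a generic immersion of $G$ in the plane with over and under information at the double points. Its edges are smooth and leave each vertex in distinct directions. For an oriented cycle $\gamma$, let $wr_D(\gamma)$ be the writhe of its image and let $rot_D(\gamma)$ be the winding number of its tangent vector. At a vertex the tangent vector is turned through an angle of absolute value less than $\pi$. By Whitney's formula, $wr_D(\gamma)+rot_D(\gamma)$ is odd. Adding a curl to an oriented edge changes $(wr_D,rot_D)$ by $(\pm1,\pm1)$ on the cycles running along that edge, and all four choices of signs occur.

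\subsection{Legendrian Knots}
We take $\xi_{std}=\ker(dz-y\,dx)$, write $\cong$ for Legendrian isotopy, and refer to \cite{Ge} for standard facts. In a \emph{Legendrian embedding} of a graph, the edges are Legendrian arcs which leave each vertex in distinct directions. A cycle may have corners, but it is Legendrian isotopic to a smooth Legendrian knot, unique up to Legendrian isotopy \cite[Section 3]{OP1}. Its invariants $tb$ and $rot$ are the writhe and rotation number of its \emph{Lagrangian projection} to the $xy$-plane.

The stabilization $S_+$ adds a zigzag with two down cusps to the front, and $S_-$ adds one with two up cusps. They change $(tb,rot)$ by $(-1,\pm1)$. A zigzag can be slid along a Legendrian arc, the two stabilizations commute, and $-S_+(K)=S_-(-K)$.

\begin{theorem}[Fuchs and Tabachnikov \cite{FT}]\label{FT}
If two oriented Legendrian knots $K$ and $L$ have the same oriented knot type, $tb$ and $rot$, then $(S_+S_-)^NK\cong(S_+S_-)^NL$ for all large $N$.
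\end{theorem}

We write fronts as words, read from left to right, with strands numbered from the top. The letter $l_i$ is a left cusp creating strands $i$ and $i+1$. The letter $r_i$ is a right cusp closing these strands, and $\sigma_i$ is a crossing between them. The first two Reidemeister moves are
\begin{gather}
l_i\sigma_{i+1}r_i=1=l_{i+1}\sigma_ir_{i+1},\tag{I}\\
\begin{gathered}
l_i\sigma_{i+1}\sigma_i=l_{i+1},\qquad l_{i+1}\sigma_i\sigma_{i+1}=l_i,\\
\sigma_i\sigma_{i+1}r_i=r_{i+1},\qquad \sigma_{i+1}\sigma_ir_{i+1}=r_i.
\end{gathered}\tag{II}
\end{gather}

An (ungraded) \emph{normal ruling} divides the strands between any two consecutive letters into pairs, subject to the following rules. The two strands of a cusp are paired, and the other pairs persist across the cusp. The two strands of a crossing are not paired with each other. At a crossing, either the pairing follows the strands (a \emph{pass}), or the pairing of positions stays the same (a \emph{switch}). A switch is allowed only if the two pairs involved are not interlaced.

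\begin{theorem}[\cite{CP}, \cite{R}]\label{ruling}
The existence of a normal ruling is invariant under Legendrian isotopy. A Legendrian knot with a normal ruling attains the Kauffman bound on $tb$, and hence has maximal $tb$ in its knot type.
\end{theorem}

\section{Legendrian graphs with rungs}\label{rungs}

\subsection{Tripling a rung}

\begin{definition}
A \emph{rung} of a Legendrian graph $\Lambda$ is an embedded Legendrian arc which meets $\Lambda$ exactly in its two ends. The ends are interior points of edges, and the rung is not tangent to these edges.
\end{definition}

Every crossing of a generic front has a rung over it, namely the segment parallel to the $y$-axis which joins the two strands. Conversely, any two Legendrian arcs are Legendrian isotopic. Thus a contact isotopy of $\R^3$ takes a given rung $d$ to the segment $\{x=z=0,\ |y|\le1\}$. The two strands at its ends then have fronts
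$$z=\mu(x)\pm\nu(x),\qquad \mu(0)=\mu'(0)=\nu(0)=0,\quad \nu'(0)=1.$$
For small $\epsilon$, choose a smooth even function $\chi$ with $\chi(0)=-1$, with $\chi=1$ for $|x|\ge\epsilon$, and with $0<x\chi'(x)\le\epsilon$ for $0<|x|<\epsilon$. To \emph{triple} $d$ is to delete it and replace $\nu$ by $\chi\nu$. In the front this replaces $\sigma_i$ by $\sigma_i^3$.

The new slopes have absolute value at most $1+O(\epsilon)$, so the change takes place in an arbitrarily small neighborhood of $d$. The admissible functions $\chi$ form a convex set. The standard neighborhood of a Legendrian arc is unique up to isotopy and the symmetries $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(x,-y,-z)$, which only reflect the front. Hence tripling is well defined up to a Legendrian isotopy supported near $d$, and it commutes with contactomorphisms defined near $d$. Interpolating linearly between $1$ and $\chi$ shows that
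\begin{itemize}
\item[$(*)$] if either of the two strands is erased, then tripling changes the other one by a Legendrian isotopy supported near $d$.
\end{itemize}

\begin{definition}
A \emph{system} $\cS$ on $\Lambda$ consists of $\Lambda$ and arcs $d_1,\dots,d_m$ such that each $d_i$ is a rung of $\Lambda\cup d_1\cup\dots\cup d_{i-1}$. Tripling $d_m$ gives a system with $m-1$ rungs. Tripling $d_m,d_{m-1},\dots,d_1$ in this order gives a Legendrian graph $|\cS|$ with the same abstract graph as $\Lambda$.
\end{definition}

An isotopy through systems on a smooth knot or arc is induced by an ambient contact isotopy. To see this, prolong each rung slightly and evaluate the contact form on the velocity of each curve. The resulting functions agree where two curves meet, and the curves are not tangent there. They therefore extend to a contact Hamiltonian on $\R^3$, whose flow is the required isotopy; compare \cite[Section 2.6]{Ge}. In particular, isotopic systems have isotopic $|\cS|$.

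A \emph{long system} is a system on an arc which agrees with the oriented $x$-axis outside a compact set. Isotopies of long systems are compactly supported. Given a long system $\cS$ and an oriented Legendrian knot $K$, we shrink $\cS$ by $(x,y,z)\mapsto(sx,sy,s^2z)$ and insert it in a standard neighborhood of a short arc of $K$, respecting orientation and coorientation. We call the result $K\#\cS$. Its isotopy class depends only on those of $K$ and $\cS$, and $|K\#\cS|\cong K\#|\cS|$.

\subsection{Rungs and cycles}
After a small Legendrian isotopy, we may assume that the edges of a Legendrian graph have straight Lagrangian projections near the vertices. The next lemma then allows us to treat cycles as smooth knots.

\begin{lemma}\label{corner}
Choose two edge ends at a vertex $v$ and a small ball around $v$. There is a homeomorphism $h$, supported in the ball and fixing $v$, which is a contactomorphism of $\R^3\setminus\{v\}$ and has the following property. If a piecewise smooth Legendrian knot $K$ agrees near $v$ with the two edge ends, then $h(K)$ is smooth at $v$ and $h(K)\cong K$.
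\end{lemma}

\begin{proof}
Take cylindrical coordinates at $v$ in which the contact form is $dz+\varrho^2d\theta$ and the two edges are rays in the plane $z=0$. Rotation about the $z$-axis is a contact flow. It takes the first ray to the position opposite the second, through a sector which does not contain the second.

Multiply its Hamiltonian by a cut-off function on the punctured ball which vanishes near the boundary sphere. Close to $v$, choose this function to be $1$ near the sector, $0$ near the second ray, and invariant under the dilations $(\varrho,\theta,z)\mapsto(s\varrho,\theta,s^2z)$. Close to $v$ the new flow commutes with the dilations, so no orbit reaches $v$ in finite time and the flow extends continuously over $v$. It rotates an initial segment of the first ray and fixes an initial segment of the second. Let $h$ be this flow at the time when the two segments are opposite.
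\end{proof}

We fix disjoint small balls around the vertices, and one such map for each pair of edge ends at each vertex. For a cycle $\gamma$, let $h_\gamma$ be the product of the maps for its corners. When we compare or move systems on a cycle $\gamma$, we always apply $h_\gamma$ first. This commutes with tripling, since rungs avoid the vertices of the cycle.

Let $\cS$ be a system on $f(G)$. Recursively, we say that a rung \emph{belongs} to a cycle $\gamma$ if each of its ends lies on $f(\gamma)$ or on an earlier rung which belongs to $\gamma$. These rungs form a system $\cS_\gamma$ on $f(\gamma)$.

\begin{lemma}\label{restrict}
The cycle $\gamma$ of $|\cS|$ is Legendrian isotopic to $|\cS_\gamma|$.
\end{lemma}

\begin{proof}
We use induction on the number of rungs. If the last rung belongs to $\gamma$, it is tripled first in both systems. If it does not, then at most one of the two strands at its ends is part of $\cS_\gamma$. By $(*)$, tripling it changes $\cS_\gamma$ only by an isotopy.
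\end{proof}

\begin{lemma}\label{generic}
Let $d_1,\dots,d_m$ be embedded Legendrian arcs. Suppose that each end of $d_i$ is attached, without tangency, to the interior of a specified edge of $f(G)$ or of a specified $d_j$ with $j<i$. After an arbitrarily small deformation which keeps these attachments, the arcs form a system on $f(G)$. Any subcollection which already formed a system on a cycle changes only by an isotopy.
\end{lemma}

\begin{proof}
Treat the arcs in order. Slide the ends of $d_i$ slightly, to points not used by earlier arcs. Small contact isotopies move any other point of $d_i$ in all three directions, so by general position we can push the interior of $d_i$ off $f(G)\cup d_1\cup\dots\cup d_{i-1}$. The ends of later arcs attached to $d_i$ are carried along. The last assertion holds because being a system is an open condition.
\end{proof}

\section{Realization of prescribed cycles}\label{realization}

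\subsection{A chain of rungs}
We add two letters to our notation for fronts. At $u$, a new strand branches off the top strand and runs to the right just below it. At $v$, the top strand ends on the second strand. In both cases the two fronts have a quadratic tangency. A strand which starts at $u$ and ends at $v$ is a rung. We call its left end its \emph{foot} and its right end its \emph{head}.

Let $P=l_3\sigma_2r_1$. In this tangle of two strands, the top strand makes a downward zigzag whose middle branch crosses the other strand. See Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,thick]
\draw (0,1.6) to[out=0,in=180] (2.2,1.2);
\draw (2.2,1.2) to[out=180,in=0] (0.8,0.4);
\draw (0.8,0.4) to[out=0,in=180] (3,0);
\draw (0,0.8)--(3,0.8);
\node at (1.5,-0.8) {$P$};
\begin{scope}[xshift=4cm]
\draw (0,1.6) to[out=0,in=180] (2.2,1.2);
\draw (2.2,1.2) to[out=180,in=0] (0.8,0.4);
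\draw (0.8,0.4) to[out=0,in=180] (3,0);
\draw (0,-0.3) to[out=0,in=-105] (1.5,0.8) to[out=75,in=180] (3,1.9);
\fill[red] (1.5,0.8) circle (2.2pt);
\node at (1.5,-0.8) {$P_0$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (0,1.6)--(0.3,1.6) to[out=0,in=180] (2.6,1.3);
\draw (2.6,1.3) to[out=180,in=0] (1.4,0.5);
\draw (1.4,0.5) to[out=0,in=180] (4.4,-0.3);
\draw (0,-0.3)--(2.4,-0.3) to[out=0,in=180] (4.1,0.6)--(4.4,0.6);
\draw[red] (0.3,1.6) to[out=0,in=180] (1.4,0.9)--(3,0.9) to[out=0,in=180] (4.1,0.6);
\node at (2.2,-0.8) {$uP\sigma_2v$};
\end{scope}
\end{tikzpicture}
\caption{The fronts in Lemma~\ref{step}. The rung is red.}\label{fig}
\end{figure}

\begin{lemma}\label{step}
Tripling the rung of $uP\sigma_2v$ gives $P$, up to Legendrian isotopy relative to the boundary.
\end{lemma}

\begin{proof}
Let $P_0=l_2\sigma_3\sigma_2\sigma_1r_2$, and let $d$ be the rung over its crossing $\sigma_2$. By (II), tripling $d$ gives
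$$(l_2\sigma_3\sigma_2)\,\sigma_2\,(\sigma_2\sigma_1r_2)=l_3\sigma_2r_1=P.$$
It remains to show that the system $P_0\cup d$ is isotopic to $uP\sigma_2v$. We do this by carrying $d$ through the move $\sigma_2\sigma_1r_2=r_1$.

The subword $\sigma_2\sigma_1r_2$ consists of a strand $a$ with a right cusp and a strand $b$ which rises across both branches of $a$. By a planar isotopy we let it fill a large disc, in which $b$ is a line of slope $3$ and $a$ has slope less than $3$. We may assume that the part of $a$ with $x\ge-4$ is
$$a(t)=\left(-t^2,\ t,\ -\tfrac23t^3\right),\qquad |t|\le2,$$
and that $d$ starts at $a(1)$. The upper branch is $t<0$.

For $-\frac14\le t\le1$, let $d_t$ be the Legendrian arc which starts at $a(t)$ and whose Lagrangian projection is the segment from $(-t^2,t)$ to $(2-3t,3)$. Let $b_t$ be the Legendrian line in the plane $y=3$ through the other end of $d_t$. Then $d_1=d$ and $b_1=b$. The lines $b_t$ are vertical translates of $b$, and we cut off their motion near the boundary of the disc. They miss $a$, on which $y<3$. The initial derivative of $x+y^2$ along the segment is
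$$(2-3t+t^2)+2t(3-t)=2+3t-t^2>0.$$
So the segment leaves the convex region $x+y^2\le0$ transversally and does not return to it. Hence $d_t$ is a rung of $a\cup b_t$ for every $t$.

Now let $t=-\frac14$. The front of $d_t$ starts on the upper branch and runs to the right. For $-t^2<x\le0$ its slope is less than $-\sqrt{-x}$, and so less than the slopes of both branches. It therefore stays below the upper branch, crosses the lower branch exactly once, and passes below the cusp. Its slope is less than $3$ until it ends on $b_t$, so it lies above $b_t$. In particular $b_t$ passes below the cusp and crosses neither branch. The whole front is now $l_2\sigma_3\,u\,\sigma_2r_1\,v$. A planar isotopy which moves $u$ to the left and the first crossing to the right turns it into $u\,l_3\sigma_2r_1\,\sigma_2v$.
\end{proof}

For $n\ge0$ we define two long systems,
$$\cT_n=l_1\,u^n\,P\,(\sigma_2v)^n\,\sigma_2r_1,\qquad \cU_n=l_1\,u^n\,\sigma_1\,(\sigma_2v)^n\,\sigma_2r_1.$$
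In both, let $d_i$ be the rung which starts at the $i$th letter $u$. For $i\ge2$ the head of $d_i$ lies on $d_{i-1}$. Along the oriented long arc one meets first the head of $d_1$ and then the feet of $d_1,\dots,d_n$, in this order.

\begin{proposition}\label{chain}
For every $n\ge1$ and every oriented Legendrian knot $L$:
\begin{enumerate}
\item $|L\#\cT_n|\cong L$;
\item $\cU_n-d_n=\cU_{n-1}$;
\item $L\#(\cT_n-d_n)$ is isotopic to $S_+(L)\#\,\cU_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{step}, tripling $d_n$ turns $\cT_n$ into $\cT_{n-1}$. Since $l_1l_3=l_1l_1$, two applications of (I) give $\cT_0=l_1(l_1\sigma_2r_1)\sigma_2r_1=1$. This proves (1).

Deleting the rung from $u\sigma_1\sigma_2v$ leaves $\sigma_1$, which proves (2).

Deleting the rung from $uP\sigma_2v$ leaves $l_2r_1\sigma_1$. Thus $\cT_n-d_n$ is $\cU_{n-1}$ with a zigzag added. The zigzag has two down cusps, and it comes after the ends of all remaining rungs on the long arc. Sliding it forward onto $L$ proves (3).
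\end{proof}

\subsection{Simultaneous destabilization}

\begin{theorem}\label{destab}
Let $f$ be a Legendrian embedding of $G$ and let $e$ be an oriented edge. Suppose that for every oriented cycle $\gamma$ running along $e$ we are given a Legendrian knot $L_\gamma$ with $f(\gamma)\cong S_+(L_\gamma)$. Then there is a Legendrian embedding $g$ with $g(\gamma)\cong L_\gamma$ for these cycles, and with $g(\gamma)\cong f(\gamma)$ for the cycles which do not contain $e$.
\end{theorem}

\begin{proof}
We may assume that $e$ lies on a cycle. Call a sequence of oriented edges $p=(e_1,\dots,e_j)$ a \emph{route} if $e_1=e$ and $p$ is an initial part of a cycle. A route is \emph{closed} if it is a whole cycle, and \emph{open} otherwise. For $j\ge2$ put $p^-=(e_1,\dots,e_{j-1})$. We construct an embedding $f'$, which differs from $f$ only on $e$, and an arc $d_p$ for every route $p$, such that:
\begin{itemize}
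\item[(a)] both ends of $d_{(e)}$ lie on $f'(e)$, while for $j\ge2$ the foot of $d_p$ lies on $f'(e_j)$ and its head lies on $d_{p^-}$;
\item[(b)] if $\gamma$ is a closed route with initial parts $p_1,\dots,p_n=\gamma$, then $d_{p_1},\dots,d_{p_n}$ form a system on $f'(\gamma)$ isotopic to $L_\gamma\#\cT_n$.
\end{itemize}

\textit{Step 1} (open routes). Let $N$ be the number of edges of $G$. Insert a small copy of $\cU_N$ in $f(e)$, away from the balls around the vertices, and let $f'$ be the underlying embedding of $G$. For every open route $p$ of length $j$ we define arcs $d^p_1,\dots,d^p_N$ with two properties:
\begin{itemize}
\item the foot of $d_i^p$ lies on the edge $e_{\min(i,j)}$, outside the balls;
\item for every cycle $\gamma$ beginning with $p$, these arcs form a system on $f'(\gamma)$ isotopic to $f(\gamma)\#\,\cU_N$.
\end{itemize}

For $p=(e)$ take the inserted rungs. For $j\ge2$ start from the arcs for $p^-$. Let $I$ be the arc of $f'(e_{j-1}\cup e_j)$ which starts between the feet of $d^{p^-}_{j-1}$ and $d^{p^-}_j$ and ends in the interior of $e_j$, outside the balls. The maps $h_\gamma$, for all cycles $\gamma$ beginning with $p$, agree near $I$ and take it to a smooth Legendrian arc. Choose a neighborhood of this arc so thin that it misses the first $j-1$ rungs and meets each of these finitely many cycles only in a slight prolongation of the arc.

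A contact isotopy supported in this neighborhood, and preserving the prolonged arc, slides the feet of $d^{p^-}_j,\dots,d^{p^-}_N$ onto $e_j$ and out of the ball. Apply it to all $N$ rungs, undo $h_\gamma$, and call the results $d_i^p$. They do not depend on $\gamma$, they have both properties, and $d_i^p=d_i^{p^-}$ for $i<j$.

Set $d_p=d_j^p$. These arcs satisfy (a). By Proposition~\ref{chain}(2), for a closed route $\gamma$ as in (b) the arcs $d_{p_1},\dots,d_{p_{n-1}}$ form a system on $f'(\gamma)$ isotopic to $f(\gamma)\#\,\cU_{n-1}$.

\textit{Step 2} (closed routes). By the hypothesis and Proposition~\ref{chain}(3), this last system is isotopic to $L_\gamma\#(\cT_n-d_n)$. The isotopy is ambient, so it carries the rung $d_n$ of $L_\gamma\#\cT_n$ back to a rung $d_\gamma$ for which (b) holds.

If $n\ge2$, the head of $d_\gamma$ lies on $d_{p_{n-1}}$. Its foot lies on the arc of the cycle which runs forward from the foot of $d_{p_{n-1}}$ to the head of $d_{p_1}$. This arc contains $e_n$, and its interior meets no other rung of the system. We may therefore slide the foot into the interior of $e_n$, keeping the other rungs fixed. If $n=1$, then $e$ is a loop and we only slide the ends of $d_\gamma$ off the vertex. Now (a) holds as well.

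\textit{Step 3} (tripling). So far an arc $d_p$ may meet edges and arcs which are unrelated to $p$. Order the routes by length and apply Lemma~\ref{generic}. We obtain a single system $\cS$ on $f'(G)$ which still satisfies (a) and (b). Let $g$ be the embedding $|\cS|$.

By (a), the rung $d_p$ belongs to a cycle $\gamma$ if and only if $\gamma$ contains every edge of $p$. If $\gamma$ does not contain $e$, then no rung belongs to it, and Lemma~\ref{restrict} gives $g(\gamma)\cong f(\gamma)$. If $\gamma$ runs along $e$, the routes contained in $\gamma$ are exactly its initial parts. Lemma~\ref{restrict}, (b) and Proposition~\ref{chain}(1) then give
$$g(\gamma)\cong|\cS_\gamma|\cong|L_\gamma\#\cT_n|\cong L_\gamma.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ realizes the family, then after a small perturbation its Lagrangian projection is a diagram of the required kind.

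Conversely, let $D$ be such a diagram in the $xy$-plane. Choose a height for each vertex and for the two preimages of each crossing, with the overstrand higher. These points cut the edges into arcs. We want $\int y\,dx$ along each arc to equal the difference of the heights at its ends. To achieve this, choose a small disc which meets only that arc, and in it let the arc run $k$ times around a small loop tangent to the arc. This changes the integral by $k$ times the area of the loop, with either sign, so any correction is possible.

The modified diagram lifts to a Legendrian embedding $f$ with the chosen heights. Over each small disc the lift is an unknotted helix, so $f(\gamma)$ has the knot type of $L_\gamma$. Perturbing a $k$-fold loop to a spiral shows that it contributes $-k$ to the writhe. It contributes $k$ to the rotation number if it is traversed counterclockwise, and $-k$ otherwise.

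For an oriented edge $e$, let $c(e)\ge0$ be the number of added turns which are counterclockwise along $e$. Let $c(\gamma)$ be the sum of $c$ over the oriented edges of $\gamma$. Then $f(\gamma)$ has the same classical invariants as $S_+^{c(\gamma)}S_-^{c(-\gamma)}L_\gamma$. Add $N$ zigzags of each sign to every edge, and increase every $c(e)$ by $N$. Since there are finitely many cycles, Theorem~\ref{FT} shows that for large $N$
\begin{equation}\label{stable}
f(\gamma)\cong S_+^{c(\gamma)}S_-^{c(-\gamma)}L_\gamma\qquad\text{for all }\gamma.
\end{equation}
If $c(e)>0$ for some oriented edge $e$, then Theorem~\ref{destab} gives a new embedding which satisfies \eqref{stable} with $c(e)$ lowered by one and all other values of $c$ unchanged. After finitely many steps $c=0$, and the embedding realizes the family.
\end{proof}

\section{Realization of maximal $tb$}\label{maxtb}

The proof of Theorem~\ref{maximal} rests on two lemmas: tripling never destroys a normal ruling, and it can always create one.

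\begin{lemma}\label{keep}
If a Legendrian knot has a normal ruling, then so does the knot obtained by tripling any rung.
\end{lemma}

\begin{proof}
By a contact isotopy we may assume that the rung lies over a crossing of a generic front. This front has a normal ruling by Theorem~\ref{ruling}. If the ruling switches at the crossing, switch at all three new crossings. Otherwise pass at all three.
\end{proof}

\begin{lemma}\label{create}
Every Legendrian knot has a finite set of disjoint rungs whose tripling gives a knot with a normal ruling.
\end{lemma}

\begin{proof}
Using (I), make the number $k$ of left cusps even. Using (II), put the front in plat position, so that it starts with $l_1l_3\cdots l_{2k-1}$, ends with $r_{2k-1}\cdots r_3r_1$, and has only crossings in between. By (II) we also have $l_1l_3=l_1l_3\sigma_2\sigma_3\sigma_1\sigma_2$. Group the left cusps into $k/2$ consecutive pairs and apply this relation to each pair. Do the same, in mirror image, for the right cusps. The front becomes
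$$l_1l_3\cdots l_{2k-1}\ \omega\,\beta\,\omega\ r_{2k-1}\cdots r_3r_1,\qquad \omega=\sigma_2\sigma_6\cdots\sigma_{2k-2},$$
where $\beta$ is a word in crossings. Triple the rungs over all crossings of $\beta$.

We now construct a ruling. The left cusps give the pairing $(1\,2)(3\,4)\cdots$. Pass at the crossings of the first $\omega$, which gives
$$\pi=(1\,3)(2\,4)(5\,7)(6\,8)\cdots.$$
No two adjacent positions are paired by $\pi$. Suppose that we reach a block $\sigma_i^3$ with the pairing $\pi$. If the pairs containing $i$ and $i+1$ are not interlaced, switch three times. If they are interlaced, then pass, switch, and pass. The switch is allowed, because after the first pass the two pairs are no longer interlaced. In both cases we leave the block with the pairing $\pi$. Passing at the second $\omega$ restores $(1\,2)(3\,4)\cdots$, as the right cusps require.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
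Let $f$ be any Legendrian embedding of $G$; one exists by \cite{OP1}. For each unoriented cycle $\gamma$, let $C_\gamma$ be a set of rungs of $f(\gamma)$ as in Lemma~\ref{create}, with ends away from the vertices. By Lemma~\ref{generic} we may assume that all of these are disjoint rungs of $f(G)$.

Orient the edges, and define the \emph{sign} of a rung to be the sign of the crossing over which it can be placed. For each rung $d$ chosen so far, we add a rung $d^*$ of opposite sign with ends on the same edges. To find $d^*$, place $d$ over a crossing. Near this crossing, apply (I) to one strand and push one of the new cusps through the other strand by (II). This creates two crossings of opposite signs between the two strands. Take the rung over the appropriate one and carry it back to $f(G)$. By Lemma~\ref{generic} we may again assume that all rungs are disjoint.

Let $g$ be obtained by tripling all of them. By Lemma~\ref{restrict}, $g(\gamma)$ is obtained from $f(\gamma)$ by tripling the rungs which belong to $\gamma$. These rungs are disjoint, so we may triple those of $C_\gamma$ first. This creates a normal ruling, and by Lemma~\ref{keep} a normal ruling still exists after the remaining triplings. By Theorem~\ref{ruling}, $g(\gamma)$ has maximal $tb$.

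Tripling a rung which belongs to $\gamma$ adds two crossings of equal sign to a front of the cycle, and no cusps. It therefore preserves $rot$ and changes $tb$ by $\pm2$. The rungs $d$ and $d^*$ belong to the same cycles, and their contributions cancel. Hence $f$ and $g$ have the same $tb$ and $rot$ on every cycle.
\end{proof}

\section{The $\theta$-graph and $K_4$}\label{small}

In this section $G$ is the $\theta$-graph or $K_4$. Kinoshita \cite{K} and Yamamoto \cite{Y} proved, respectively, that any assignment of knot types to the cycles of these graphs is realized by a spatial embedding. The knot types may be taken oriented. Indeed, every oriented knot is a band sum of an unknot with copies of the Borromean rings. Starting from a planar embedding, one attaches the three bands of each copy to edges of the given cycle which lie together on no other cycle; see \cite{Y,TY}.

Draw $G$ on an oriented sphere and orient the boundaries of its faces accordingly. For the $\theta$-graph these are the three cycles $\gamma_1,\gamma_2,\gamma_3$. For $K_4$ they are the $3$-cycles $T_1,\dots,T_4$, where $T_i$ omits the vertex $i$. The $4$-cycles of $K_4$ are $Q_{ij}=T_i+T_j=-Q_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Given a family, we write $tb(\gamma)$ and $rot(\gamma)$ for the invariants of $L_\gamma$. For unknots, part (1) of the next theorem is due to O'Donnol and Pavelescu \cite{OP2}.

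\begin{theorem}\label{explicit}
\begin{enumerate}
\item[]
\item A family for the $\theta$-graph is realized if and only if
$$|rot(\gamma_1)+rot(\gamma_2)+rot(\gamma_3)|\le1.$$
\item A family for $K_4$ is realized if and only if
\begin{equation}\label{tbrel}
\sum_{i=1}^4tb(T_i)=tb(Q_{12})+tb(Q_{13})+tb(Q_{14})
\end{equation}
and there are signs $\epsilon_1,\dots,\epsilon_4\in\{\pm1\}$ such that, whenever $\{i,j,k,l\}=\{1,2,3,4\}$,
\begin{equation}\label{rotrel}
rot(T_i)+rot(T_j)-rot(Q_{ij})=\tfrac12(\epsilon_k+\epsilon_l).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a diagram of $G$. Without changing $wr_D$ or $rot_D$, we may assume that the edges meet at angles of $120^\circ$. At a vertex $v$ the three face boundaries either all turn left or all turn right. Put $\epsilon_v=1$ or $\epsilon_v=-1$ accordingly. Let $e$ be an edge with ends $v$ and $v'$, and let $\alpha_e,\beta_e$ be the two face boundaries which contain it. Then $\alpha_e+\beta_e$ is a cycle, and
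\begin{equation}\label{turn}
rot_D(\alpha_e)+rot_D(\beta_e)-rot_D(\alpha_e+\beta_e)=\tfrac12(\epsilon_v+\epsilon_{v'}).
\end{equation}
Indeed, all turning cancels except at $v$ and $v'$, where each of the three terms contributes $\epsilon_v/6$ and $\epsilon_{v'}/6$. This gives the conditions on $rot$.

In $K_4$, each edge lies on two $3$-cycles and two $4$-cycles. Two adjacent edges lie on one cycle of each length, with the same relative orientation. Two disjoint edges lie on no $3$-cycle, and on two $4$-cycles with opposite relative orientations. So every crossing contributes equally to the total writhe of the $3$-cycles and to that of the $4$-cycles. This gives \eqref{tbrel}, as in \cite{OP3}.

Conversely, suppose that the conditions hold. For the $\theta$-graph, choose two signs whose average is $\sum rot(\gamma_i)$. Take a diagram $D$ with the required knot types. Twisting two edges at $v$ around each other reverses $\epsilon_v$, so we may assume that $D$ has the given signs. Put
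$$\tau=tb-wr_D,\qquad \rho=rot-rot_D.$$
By \eqref{turn}, $\rho(\alpha_e+\beta_e)=\rho(\alpha_e)+\rho(\beta_e)$ for every $e$. It follows that $\rho$ sums to zero over the faces and extends to a homomorphism $H_1(G)\to\Z$. Since $tb+rot$ and $wr_D+rot_D$ are odd, $\tau\equiv\rho\pmod 2$. Hence
$$t_e=\tfrac12\bigl(\tau(\alpha_e)+\tau(\beta_e)-\tau(\alpha_e+\beta_e)\bigr)$$
is an integer.

We claim that $\tau(\gamma)=\sum_{e\subset\gamma}t_e$ for every cycle. For the $\theta$-graph this is immediate. For $K_4$, the function $\tau$ satisfies \eqref{tbrel}, so
$$\sum_{e\subset T_i}t_e=\tau(T_i)+\frac12\Bigl(\sum_{j=1}^4\tau(T_j)-\sum_{j\ne i}\tau(Q_{ij})\Bigr)=\tau(T_i).$$
The sum over a $4$-cycle $\alpha_e+\beta_e$ is then $\tau(\alpha_e)+\tau(\beta_e)-2t_e=\tau(\alpha_e+\beta_e)$, which proves the claim.

Orient the edges, and let $\pm$ record the direction in which $\gamma$ traverses $e$. The homomorphism $\gamma\mapsto\rho(\gamma)-\sum_{e\subset\gamma}\pm t_e$ takes even values, so it is represented by an even cochain. Thus there are integers $s_e\equiv t_e\pmod2$ with $\rho(\gamma)=\sum_{e\subset\gamma}\pm s_e$. Add curls to each edge $e$ with total writhe $t_e$ and total rotation $s_e$. The new diagram satisfies the condition of Theorem~\ref{main}.
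\end{proof}

\begin{proof}[Proof of Theorem~\ref{unknotted}]
Necessity is \eqref{tbrel}. For sufficiency, recall that stabilizing the unknot with $tb=-1$ gives Legendrian unknots with all invariants such that $tb+|rot|\le-1$ and $tb+rot$ is odd. By Theorem~\ref{explicit}, it is enough to find such rotation numbers which satisfy \eqref{rotrel}.

By \eqref{tbrel}, an odd number of the seven cycles have even $tb$. These are the cycles which need odd $rot$. Up to relabeling the vertices, there are eleven sets of cycles of odd cardinality. The table gives a solution of \eqref{rotrel} for each of them.
$$
\begin{array}{c|c|c}
rot(T_1,T_2,T_3,T_4)&rot(Q_{12},Q_{13},Q_{14})&(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)\\ \hline
(0,0,0,0)&(1,0,0)&(+,+,-,-)\\
(2,0,0,0)&(1,1,1)&(+,+,+,+)\\
(1,0,0,0)&(0,0,0)&(-,+,+,+)\\
(1,0,0,0)&(0,1,1)&(+,-,+,+)\\
(1,1,0,0)&(1,0,0)&(+,+,+,+)\\
(1,-1,0,0)&(0,0,1)&(-,+,-,+)\\
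(1,-1,0,0)&(1,1,1)&(+,+,-,-)\\
(1,1,-1,0)&(2,0,0)&(+,+,+,-)\\
(1,1,-1,0)&(1,-1,0)&(-,+,+,+)\\
(1,1,-1,-1)&(1,0,0)&(-,-,+,+)\\
(1,1,1,-1)&(1,1,-1)&(+,+,+,+)
\end{array}
$$
The inequality $tb+|rot|\le-1$ is automatic except for the two entries equal to $2$. In the second row all $4$-cycles have even $tb$, so both sides of \eqref{tbrel} are at most $-6$. Some $3$-cycle then has odd $tb\le-3$, and we label it $T_1$. In the eighth row three $3$-cycles have even $tb$, so both sides are at most $-7$. Some $4$-cycle then has $tb\le-3$, and by permuting the vertices $1,2,3$ we label it $Q_{12}$.
\end{proof}

\end{document}
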